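\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,float}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\R{\mathbb R}\def\P{\mathbb P}\def\p{\partial}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fg{\mathfrak g}\def\fh{\mathfrak h}
\def\fl{\mathfrak l}\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fp{\mathfrak p}
\def\fq{\mathfrak q}\def\fs{\mathfrak s}\def\fu{\mathfrak u}
\def\fsl{\mathfrak{sl}}\def\gl{\mathfrak{gl}}\def\su{\mathfrak{su}}\def\so{\mathfrak{so}}
\def\aff{\mathfrak{aff}}\def\hol{\mathfrak{hol}}\def\heis{\mathfrak{heis}}
\def\cH{\mathcal H}\def\cP{\mathcal P}\def\z{\zeta}\def\Harm{\mathrm{Harm}}
\renewcommand\Re{\operatorname{Re}}\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[Multiply-transitive hypersurfaces in $\C^4$]{Classification of multiply-transitive\\ Levi non-degenerate hypersurfaces in $\C^4$}
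\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Locally homogeneous real hypersurfaces have been classified in $\C^2$ and $\C^3$. We determine all Levi non-degenerate ones in $\C^4$ with non-trivial isotropy algebra, in both Levi signatures. Each is a tube or a twisted tube over a known affinely homogeneous base, or is given by an equation from two explicit tables. The proof studies the projective geometry of abelian ideals of the symmetry algebra. It needs no curvature computations and no computer algebra.
\end{abstract}

\maketitle

\section{Introduction}

For a germ of a real analytic hypersurface $M\subset\C^{n+1}$, let $\hol(M)$ be the real Lie algebra of holomorphic vector fields $X$ such that $X+\bar X$ is tangent to $M$. The hypersurface is {\sl homogeneous} if $\hol(M)$ is transitive on it. It is then {\sl simply-transitive} if $\dim\hol(M)=2n+1$, and {\sl multiply-transitive} otherwise.

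Cartan \cite{Ca} classified the homogeneous hypersurfaces for $n=1$. For $n=2$, Fels and Kaup \cite{FK} treated the Levi degenerate case. The multiply-transitive Levi non-degenerate case is due to Loboda (see \cite{L1}) and to Doubrov, Medvedev and The \cite{DMeT}. The simply-transitive case was settled by Kossovskiy and Loboda \cite{KL,L1} and by Doubrov, Merker and The \cite{DMT}.

For Levi non-degenerate hypersurfaces with $n=3$, only parts of the picture have been published. Kruglikov \cite{Kr} proved that $\dim\hol(M)\le13$ unless $M$ is a hyperquadric. Eastwood and Ezhov \cite{EE} classified the non-degenerate affinely homogeneous hypersurfaces with isotropy in $\R^4$, and some of their tubes were studied in \cite{EEI}. Loboda \cite{L2} considered strictly pseudoconvex hypersurfaces with large stabilizers. Orbits of several classes of $7$-dimensional Lie algebras were found in \cite{LAK,At,L3}. This article treats the whole multiply-transitive case.

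\subsection{Main result}

We write $z=x+iy$, $v=\Im w$ and $\eta=\Im\z$, and likewise with subscripts. Put
\[
\rho=1+|z|^2,\qquad K_0(z)=|z|^2,\qquad K_1(z)=\log\rho,\qquad K_{-1}(z)=\log y .
\]
The {\sl tube} over a hypersurface $S\subset\R^4$ is $\{w\in\C^4:\Im w\in S\}$. Next, let $S\subset\R^3$ be a surface that is homogeneous under a Lie algebra of affine vector fields. Let $\kappa\in\{0,\pm1\}$, and let $e\in\R^3$ be a common eigenvector of the linear parts of these fields, with eigenvalue zero if $\kappa\neq0$. We call
\[
\{(z,w)\in\C\times\C^3:\ \Im w-K_\kappa(z)\,e\in S\}
\]
a {\sl twisted tube}. The possible surfaces $S$ are listed in \cite{DKR}. Finally, a {\sl wave} is a hypersurface
\begin{equation}\label{E:wave}
\Im(w_1+\bar zw_2)=F(z,\z),\qquad F_{\z\bar\z}\ne0,
\end{equation}
where $F$ is real-valued and real analytic.

\begin{theorem}\label{T:main}
Every multiply-transitive Levi non-degenerate hypersurface $M^7\subset\C^4$ is locally biholomorphic to one of the following:
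\begin{enumerate}
\item the tube over an affinely homogeneous hypersurface in $\R^4$ with at least $4$ independent affine symmetries (these are listed in \cite{EE});
\item a twisted tube;
\item a wave with $F$ from Table~\ref{T:W};
\item a hypersurface from Table~\ref{T:O}.
\end{enumerate}
Conversely, each of these is multiply-transitive at its generic points whenever it is Levi non-degenerate.
\end{theorem}

In the tables, $\alpha,\beta,c\in\R$, $\gamma\in\C$ and $\epsilon_j=\pm1$. Real powers and logarithms of real quantities refer to their absolute values. The symbol $R(z)$ denotes any of the functions $e^y$, $y^\beta$, $|z^\gamma|^2$. If a term is specified by a differential equation, all solutions give equivalent waves.

\begin{table}[H]\small
\[\renewcommand\arraystretch{1.2}
\begin{array}{|c|l|}\hline
&F(z,\z)\\ \hline\hline
\mathsf W1&R(z)\,\eta^\alpha;\qquad \rho\,\eta^\alpha\\ \hline
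\mathsf W2&A\log\eta+cG;\qquad A\log(1+|\z|^2)+cG,\quad\text{where $(A,G)$ is one of}\\
&(1,|z|^4),\ (1,|\log z|^2),\ (1,\log y),\ (y,y\log y),\ (\rho,\rho\log\rho)\\ \hline
\mathsf W3&y^j(\log\eta+c\log y),\ j=2,3\\ \hline
\mathsf W4&y^j\eta(\log\eta+c\log y),\ j=0,1;\qquad \rho\,\eta\log\eta;\qquad \eta\log\eta+\Re(\gamma\bar\z\log z)\\ \hline
\mathsf W5&\exp(\eta+cK_\kappa(z));\qquad \exp(\eta+c|\log z|^2);\qquad y^\alpha e^{\eta/y}\\ \hline
\mathsf W6&Q+c\rho\log\rho,\quad\text{where $Q$ is }\ \rho|\z|^2,\ \ |\z|^2\ \text{ or }\ (|\z|^2-\Re(\bar z^2\z^2))/\rho\\ \hline
\mathsf W7&|\z|^2+G(z),\ \Delta^2G=cR(z);\qquad y|\z|^2+G(z)\text{ or }\eta^2/y+G(z),\ \Delta^2G=cy^\alpha\\ \hline
\mathsf W8&|\z+\bar ze^z|^2+c|e^z|^2\\ \hline
\mathsf W9&|\z|^2+2\Re(\bar\z\bar zg(z))+G(z),\quad g\text{ holomorphic},\ g''=z^\gamma,\ \Delta^2G=c|z^{\gamma+1}|^2\\ \hline
\mathsf W10&|\z|^2+2\Re(\bar\z\bar zz^2)+\frac13|z|^6+cy^j,\ j=5,6\\ \hline
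\mathsf W11&y|\z|^2+2\Re(\bar\z z^3)+cy^5\\ \hline
\mathsf W12&\eta^2+\eta/y+c/y^2\\ \hline
\mathsf W13&\eta^2/y+\eta xy+\Re(\gamma z^3\bar z^2)\\ \hline
\mathsf W14&\eta^2/y+\eta\Re z^3+cy^7\\ \hline
\mathsf W15&(|\z|+c\Re(z^2\bar\z))/(1\pm|z|^2)\\ \hline
\mathsf W16&H(\z)+c|z|^4;\qquad H(\z)+\Re(z^2\bar\z),\quad\text{where }\Delta H=R(\z)\\ \hline
\mathsf W17&|(z-\bar\z)^\gamma|^2;\qquad |z-\bar\z|^4+c|z|^4\\ \hline
\mathsf W18&f(\eta-|z|^2),\quad f''(t)=t^\alpha\\ \hline
\end{array}\]
\caption{The homogeneous waves \eqref{E:wave}.}\label{T:W}
\end{table}

In Table~\ref{T:O} we put $\langle Z,W\rangle=\sum\epsilon_jZ_j\bar W_j$ and $Z\cdot W=\sum Z_jW_j$. Homogeneous coordinates are taken in an affine chart.

\begin{table}[H]\small
\[\renewcommand\arraystretch{1.2}
\begin{array}{|c|l|l|}\hline
&\text{Equation}&\text{A transitive algebra}\\ \hline\hline
\mathsf K1&v=K_{\kappa_1}(z_1)+\alpha K_{\kappa_2}(z_2)+\beta K_{\kappa_3}(z_3)&\text{lifted isometries, }\dim10\\
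\mathsf K2&v=\log(1+\epsilon_1|z_1|^2+\epsilon_2|z_2|^2)+\alpha K_\kappa(z_3)&\text{lifted isometries, }\dim12\\
\mathsf K3&v=\log\langle Z,Z\rangle,\quad Z\in\P^4,\ \sum\epsilon_jZ_j^2=0&\so(p,5-p)\oplus\R\\
\mathsf K4&v=\alpha\log\langle Z,Z\rangle+\beta\log\langle W,W\rangle,\ \ Z,W\in\P^2,\ Z\cdot W=0&\su(p,3-p)\oplus\R\\
\mathsf K5&v=\Re(\gamma\log Z\cdot\bar W),\quad Z,W\in\P^2,\ Z\cdot W=0&\fsl_3(\R)\oplus\R\\
\mathsf K6&v=\alpha\log y_1+\beta\log(y_1y_3-y_2^2)&(\gl_2(\R)\ltimes\heis_3)\oplus\R\\ \hline
\mathsf J1&v=(|\z_1|^2-|\z_2|^2-2\Re(\bar z\z_1\z_2))/\rho+c\log\rho&\fu(2)\ltimes\heis_5\\
\mathsf J2&v=\eta_2^2/y-3(\eta_1-x\eta_2)^2/y^3+c\log y&\fsl_2(\R)\ltimes\heis_5\\ \hline
\mathsf E1&v_1y_2-v_2y_1=1\pm(x_1y_2-x_2y_1)^2&\text{Levi factor }\fsl_2(\R),\ \dim8\\
\mathsf E2&|w_1+\bar w_2+z\bar w_3|^2=1\pm|z|^2&\fu(p,2-p)\ltimes\C^2\\
\mathsf E3&\Re(\gamma\log(w_1+\bar w_2+z\bar w_3))=0&\text{solvable, }\dim9\\ \hline
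\mathsf C1&\langle Z,Z\rangle=\alpha,\quad Z\in\C^5,\ \sum\epsilon_jZ_j^2=1&\so(p,5-p)\\
\mathsf C2&|\langle Z,W\rangle|^2=\alpha\langle Z,Z\rangle\langle W,W\rangle,\quad Z,W\in\P^2&\su(p,3-p)\\
\mathsf C3&|Z\cdot W|^2=\alpha\langle Z,Z\rangle\langle W,W\rangle,\quad Z,W\in\P^2&\su(p,3-p)\\
\mathsf C4&|Z\cdot W|^2=\alpha|Z\cdot\bar W|^2,\quad Z,W\in\P^2&\fsl_3(\R)\\
\mathsf C5&\Im\langle W,Z\rangle=\alpha\pm|\z|^2\langle Z,Z\rangle,\ \ Z,W\in\C^2,\ \det(Z,W)=1&\su(p,2-p)\oplus(\C\ltimes\heis_3)\\ \hline
\end{array}\]
\caption{The remaining models.}\label{T:O}
\end{table}

The list is complete, but its entries are not pairwise inequivalent. For instance, some waves are tubes, and special parameter values give hyperquadrics. We do not determine all such coincidences, and we do not treat the simply-transitive case.

Several entries are familiar. The compact members of $\mathsf C1$--$\mathsf C3$ occur in \cite{MN,AS}. The models $\mathsf K1$--$\mathsf K6$ are bundles over well-known homogeneous pseudo-K\"ahler manifolds. The wave $F=|\z|^2\pm|z|^4$ has the submaximal symmetry dimension $13$ \cite{Kr}. Waves extend the hypersurfaces of Winkelmann type in \cite{DMeT}, and we name them by analogy with pp-waves.

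\subsection{Classification approach}

Following \cite{KL,DMT}, we organize the problem by the abelian ideals of $\hol(M)$. Such an ideal fibres $\C^4$ by affine spaces. When its orbits are not totally real, it also defines two families of lines or planes in a projective space, and each member of one family meets each member of the other. This incidence condition leaves very few possibilities (\S\ref{S:ideals}). The main one, the two rulings of a quadric surface, produces the waves.

We classify homogeneous waves in \S\ref{S:waves}, using three differential invariants that are linear in $F$. Heisenberg ideals are treated in \S\ref{S:heis}. The cases with and without an abelian ideal of dimension at least $3$ occupy \S\ref{S:large} and \S\ref{S:small}.

\section{Ideals and invariant fibrations}\label{S:ideals}

\subsection{Conventions}

Let $M\subset\C^4$ be Levi non-degenerate and multiply-transitive, and put $\fg=\hol(M)$. Hyperquadrics are tubes over paraboloids, so we exclude them. Then $8\le\dim\fg\le13$ by \cite{Kr}. We call $M$ {\sl listed} if it occurs in Theorem~\ref{T:main}. All arguments are local, and we move the base point to a generic one when convenient. The {\sl rank} of a space of holomorphic fields is the dimension of its complex span at a generic point. Spans $\langle\cdots\rangle$ are real. We use the following facts.

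\smallskip
(F1) No non-zero element of $\fg$ is everywhere tangent to the contact distribution. Hence $\fg\cap i\fg=0$, and $\fg^\C$ acts effectively and transitively on $\C^4$. If $X\neq0$ and $fX$ both lie in $\fg$, then $f$ is real on $M$, so $f$ is a real constant.

(F2) The algebra $\fg$ is transitive on the leaf space of any invariant holomorphic foliation of positive dimension. Otherwise $M$ would be a union of leaves, hence Levi degenerate.

(F3) By Lie's classification (see \cite{Ol}), a finite-dimensional real algebra of holomorphic fields on a curve lies in $\fsl_2(\C)$. If its dimension is at least $2$, it is transitive and contains a conjugate of one of
\begin{equation}\label{E:min}
\C\p_z,\qquad \C z\p_z,\qquad \aff(\R)=\langle\p_z,z\p_z\rangle,\qquad\su(2).
\end{equation}
After rescaling, the positive relative invariants of the first three are the functions $R(z)$. Thus a conformal metric with transitive homotheties is round, or has a potential $f(y)$ with $f''=ce^y$ or $cy^\beta$ in a suitable coordinate. If the isometries are transitive, it has a potential $cK_\kappa$, and other homotheties exist only for $\kappa=0$.

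(F4) By the same classification, a complex semisimple algebra of rank $2$ on a surface is $\fsl_3$ on $\P^2$, or $\fsl_2\oplus\fsl_2$ on $\P^1\times\P^1$, or $\fsl_2$ acting diagonally on $\P^1\times\P^1$ or linearly on $\C^2$. Only the last has a non-zero centralizer, spanned by the Euler field. In rank $1$ there is only $\fsl_2$ acting on one coordinate.

\subsection{The type of an abelian ideal}

Let $\fa\neq0$ be an abelian ideal of rank $r$. Choose coordinates $(z,w)\in Y\times\C^r$ with all $\p_{w_j}\in\fa$. Then $\fa$ consists of fields $s(z)\p_w$, and $\fg$ consists of fields
\[
\xi(z)\p_z+(A(z)w+h(z))\p_w .
\]
All fields $s(z)\p_w$ in $\fg$ form an abelian ideal of the same rank. We always replace $\fa$ by this {\sl saturation}, and we put $\fh=\fg/\fa$. The values $s(z)$ fill a real subspace $\fa_z\subset\C^r$ of dimension $r+\delta$. We call $(r,\delta)$ the {\sl type} of $\fa$. The fibre of $M$ over $z$ is the preimage of a real hypersurface $S_z\subset\C^r/\fa_z$. The stabilizer $\fh_z$ acts on $S_z$ transitively by affine fields.

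\begin{lem}\label{L:type}
The type is $(4,0)$, $(3,0)$, $(3,1)$, $(2,0)$, $(2,1)$ or $(1,0)$. If $r=3$, then $S_z$ is not a hyperplane. If $\delta=0$, then $\dim\fa=r$ and $A$ is real and constant.
\end{lem}

\begin{proof}
The space $\fa_z\cap i\fa_z$ has complex dimension $\delta$. It lies in the $(r-1)$-dimensional complex tangent space of the fibre of $M$, and is Levi-orthogonal to that space. The Levi form has no null plane, so $\delta\le\min(1,r-1,4-r)$. If $S_z$ is a hyperplane, the whole complex tangent space of the fibre is null, so $r\le2$. If $\delta=0$, each $s(z)$ is real, hence constant.
\end{proof}

Let $\ell(z)$ be the kernel of the evaluation map $\fa^\C\to\C^r$.

\begin{lem}\label{L:inc}
\begin{enumerate}
\item Let $\fa$ have type $(2,1)$. Then either $\dim\fa=3$ and $\ell:Y\to\P^2$ is a local biholomorphism, or $M$ is a wave and $\fa$ consists of the translations of $w$ by $B\binom1z$ with $B$ Hermitian.
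\item Let $\fa$ have type $(3,1)$, and suppose $\fg$ has no ideal of type $(2,1)$. Then $\dim\fa=4$, and the curve $\ell(Y)\subset\P^3$ lies in no real plane.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda_z\subset\P(\fa^{\C*})$ be the annihilator of $\ell(z)$, a projective $(r-1)$-space. By (F1) these spaces span $\P(\fa^{\C*})$. The condition $\delta=1$ says that $\Lambda_z$ and $\bar\Lambda_z$ meet in codimension one. By analytic continuation, so do $\Lambda_z$ and $\bar\Lambda_{z'}$ for all nearby $z,z'$. If all $\Lambda_z$ and $\bar\Lambda_z$ had a common point, the annihilator of their intersection would be an ideal with $\delta=1$ and smaller rank. This is excluded in both cases.

(1) Suppose $\dim\fa\ge4$. If the lines $\Lambda_z$ meet pairwise, they pass through one point, since they are not coplanar. Then every $\bar\Lambda_{z'}$ passes through it as well, which is excluded. So three generic lines $\Lambda_z$ are pairwise skew. Their common transversals form a ruling of a smooth quadric surface, and all $\Lambda_z$ lie in the other ruling. Thus $\dim\fa=4$. Conjugation exchanges the rulings, so $\fa$ is the space of Hermitian $2\times2$ matrices, acting as stated. Here $z$ now denotes the parameter of the ruling, and $\z$ is a second coordinate on $Y$. Since $\fa_z=\{w_1+\bar zw_2\in\R\}$, we obtain \eqref{E:wave}. Levi non-degeneracy means $F_{\z\bar\z}\neq0$.

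Suppose $\dim\fa=3$ and $\ell(Y)$ is a curve. By (F2) it is preserved by a subalgebra of $\fsl_3(\R)$ of dimension at least $2$. So it is a line or a conic. The line is not real, because there is no common point. The conic is real, because such a subalgebra preserves only one smooth conic. These curves are exactly those given by hyperplanes in the space of Hermitian matrices. Since $\ell$ determines $\fa$ up to a linear change of $w$, the ideal $\fa$ is not saturated, a contradiction.

(2) Each $\bar\Lambda_{z'}$ meets two generic planes $\Lambda_1,\Lambda_2$ in lines, so it meets $\Lambda_1\cap\Lambda_2$. If this intersection were a point, it would lie on all $\bar\Lambda_{z'}$. Its conjugate would lie on all $\Lambda_z$, so it would be a common real point. Hence the planes meet pairwise in lines, and they lie in a $\P^3$ or contain a common line $\lambda$. In the latter case some $\bar\Lambda_{z'}$ does not contain $\lambda$, and it spans with $\lambda$ a $\P^3$ containing every $\Lambda_z$. Thus $\dim\fa=4$. A real plane containing $\ell(Y)$ would be a common point.
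\end{proof}

\subsection{Transitive centralizers}

For $\delta=0$, let $\fb$ be the kernel of $A:\fh\to\gl_r(\R)$. It acts effectively on $Y$, since $\fa$ is saturated.

\begin{lem}\label{L:cent}
If $\fb$ is transitive on $Y$, then $M=\{v-K(z)\in S\}$ for a function $K:Y\to\R^r$. The algebra $\fh$ acts transitively on $S$ by affine fields with linear parts $A$. The form $\omega=i\p\bar\p K$ satisfies $\mathcal L_X\omega=A(X)\omega$ for $X\in\fh$. If $Y$ is a curve, $M$ is a twisted tube.
\end{lem}

\begin{proof}
All $S_z$ are translates of one hypersurface $S$, which has no translational symmetry by (F1). So $S_z=S+K(z)$ for a unique $K$. An element of $\fg$ acts on $v-K$ with linear part $A$ and translation part $AK+\Im h-(\xi+\bar\xi)K$. The latter is independent of $z$, again because $S$ has no translational symmetry. This proves the first three claims.

On a curve, the $\fb$-invariant form $\omega$ is a constant vector $e\neq0$ times an invariant area form. By (F3) we may take $K=K_\kappa e$. Then $Ae$ is $e$ times the homothety factor of $X$, which vanishes if $\kappa\ne0$.
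\end{proof}

\subsection{Semisimple ideals}

Let $\theta$ be a linear form on a complex semisimple Lie algebra. A {\sl polarization} is a subalgebra that is a maximal isotropic subspace for $\theta([\cdot,\cdot])$. Every polarization is parabolic \cite{OW}. The next lemma is a special case of \cite{DG}.

\begin{lem}\label{L:flag}
Let a semisimple algebra $\fs$ act transitively by holomorphic isometries on a pseudo-K\"ahler manifold $Y$ with potential $K$. If $\dim Y=3$, then $v=K$ is listed. If $\dim Y=2$, then $v=K+cK_\kappa(z_3)$ is listed for $c\neq0$.
\end{lem}

\begin{proof}
The moment map identifies $Y$ with a coadjoint orbit, and the isotropy algebra $\fp\subset\fs^\C$ of a point is a polarization. So $Y$ is open in a flag manifold. The stabilizer $\fp\cap\bar\fp$ contains a Cartan subalgebra, so the orbit is semisimple and $\fp,\bar\fp$ are opposite. The potential is then a combination of logarithms of the invariant pairings between the fundamental modules and their conjugates.

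The factors of $Y$ are among $\P^1,\P^2,\P^3$, the quadric $Q^3$ and the flag manifold of $\C^3$. The pairings are Hermitian forms, except for $\fsl_3(\R)$ on flags and $\fsl_2(\C)$ on $\P^1\times\P^1$. We obtain a hyperquadric, $\mathsf K1$--$\mathsf K5$, or $v=\Re(\gamma\log(z_1-\bar z_2))+cK_\kappa(z_3)$. After a linear change of $z_1,z_2$, the last is a twisted tube over $v=\Re(\gamma\log(y_1+iy_2))$.
\end{proof}

\begin{lem}\label{L:ss}
Let $\fs\oplus\fg'$, with $\fs$ semisimple, act transitively on a Levi non-degenerate hypersurface $N$ in a complex manifold. Consider an invariant fibration with fibres of positive dimension, tangent to $\fg'$. Suppose its base is a flag manifold of $\fs^\C$ with isotropy $\fp$, and $[\fp,\fp]$ acts trivially on the fibre. Then the image of $\fp$ on the fibre is non-zero, and is spanned by restrictions of symmetries of $N$ that commute with $\fs\oplus\fg'$.
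\end{lem}

\begin{proof}
The image is abelian, so its elements extend to $\fs^\C$-invariant vertical fields, which commute with $\fg'$. Since $\fp\cap\bar\fp$ contains a Cartan subalgebra, the image is spanned by that of $\fp\cap\fs$. These elements are tangent to $N$ along the fibre. By (F2), $\fs$ is transitive on the base, so their extensions are tangent to $N$ everywhere. If the image were zero, $N$ would be the product of the base with a hypersurface in the fibre, hence Levi degenerate.
\end{proof}

\section{Homogeneous waves}\label{S:waves}

\subsection{Three linear invariants}

Let $\cH=\langle1,x,y,|z|^2\rangle$, and let $\Harm$ be the space of harmonic functions of $z$. Holomorphic shifts of $w$ change $F$ by elements of
\[
\cP=\{\Re(f+\bar zg): f(z,\z),\ g(z,\z)\text{ holomorphic}\}.
\]
We write $\equiv$ for equality modulo $\cP$. The elements of $\cP$ independent of $\Re\z$ are the functions $A\eta+q(z)$ with $A\in\cH$ and $q$ biharmonic.

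The form \eqref{E:wave} is also preserved by arbitrary changes of the coordinate $\z$, by real rescalings of $F$, and by M\"obius maps of $z$, under which $F$ transforms like an element of $\cH$. We classify $F$ up to all these operations. Call $X=\xi(z)\p_z+\varphi(z,\z)\p_\z$, with $\deg\xi\le2$, {\sl admissible} if
\[
(X+\bar X)F\equiv(\Re\xi'+\chi)F
\]
for a real constant $\chi=\chi(X)$. The admissible fields form a Lie algebra $\fh$ with character $\chi$. They are exactly the projections of the symmetries that normalize the Hermitian translations, because such symmetries preserve the quadric in Lemma~\ref{L:inc}. We call $F$ {\sl homogeneous} if $\fh$ is transitive. The wave then has at least $4+4$ independent symmetries. The waves in Lemma~\ref{L:inc} are homogeneous by (F2).

\begin{theorem}\label{T:waves}
Up to equivalence, the homogeneous functions $F$ are those of Table~\ref{T:W}.
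\end{theorem}

Comparing power series shows that $F$ is determined modulo $\cP$ by
\begin{equation}\label{E:mnk}
m=F_{\z\bar\z},\quad n=F_{zz\bar\z},\quad k=F_{zz\bar z\bar z},\qquad\text{and}\qquad n_\z=m_{zz},\quad k_{\bar\z}=n_{\bar z\bar z}.
\end{equation}
Each admissible field acts on the fibre metrics $m|d\z|^2$ by homotheties. Call $X$ {\sl split} if $\varphi_z=0$. Under split fields $m,n,k$ transform as tensor densities. So a transitive split algebra with given $\chi$ determines each of them up to a constant. For a function with $m=0$, the quantity $n$ is a density under all fields, and so is $k$ if $m=n=0$.

Let $\fh_0\subset\fh$ be the ideal $\{\xi=0\}$, and put $\fh_B=\fh/\fh_0\subset\fsl_2(\C)$. Until \S\ref{SS:small} we assume $\dim\fh_0\ge2$. Then $\fh_0$ is transitive on the fibres, and we may shrink $\fh$ so that $\fh_B$ is one of \eqref{E:min}.

If $\fh_0$ is not solvable, it contains $\su(2)$ or $\fsl_2(\R)$, acting in the standard way on $\z$. The fibres have constant non-zero curvature. So any element of $\fh_0$ is a combination of these fields with real holomorphic, hence constant, coefficients.

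If $\fh_0$ is solvable, choose $\z$ so that $\p_\z$ lies in the last non-zero term of its derived series. Then all fields of $\fh$ are affine in $\z$. Let $\fu$ be the ideal of fields $f(z)\p_\z$ in $\fh$, and put $\fu_0=\fu\cap\ker\chi$. If $\dim\fu=1$, then $\fh_0=\langle\p_\z,\z\p_\z\rangle$ after a shift of $\z$. Otherwise $\fu_0\neq0$.

\subsection{Product actions}

Let $\fh_0$ be $\su(2)$, $\fsl_2(\R)$ or $\langle\p_\z,\z\p_\z\rangle$. Its derivations are inner, so $\fh=\fh_0\oplus\fh_B$ with $\fh_B$ acting on $z$ alone. In the last two cases put $\alpha=\chi(\z\p_\z)$. Then $m=m_0\eta^{\alpha-2}$, $n=n_0\eta^{\alpha-1}$ and $k=k_0\eta^\alpha$, where $m_0,n_0,k_0$ depend on $z$ only. By \eqref{E:mnk},
\[
(\alpha-1)n_0=2i(m_0)_{zz},\qquad i\alpha k_0=2(n_0)_{\bar z\bar z}.
\]
The function $m_0$ is a multiple of $R(z)$ or $\rho$. The tensors $(n_0/m_0)dz^2$ and $(k_0/m_0)|dz|^4$ are $\fh_B$-invariant.

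\begin{itemize}
\item If $\alpha\neq0,1$, then $m_0$ determines $F$, and we get $\mathsf W1$.
\item If $\alpha=0$, then $m_0$ is biharmonic and $F\equiv-4m_0\log\eta+G(z)$. For the four algebras \eqref{E:min}, up to a factor and an inversion, $m_0$ is respectively $1$, $1$, $y^j$ with $0\le j\le3$, and $\rho$. Invariance of $k_0/m_0$ makes $G$ a multiple of $|z|^4$, $|\log z|^2$, $y^j\log y$ and $\rho\log\rho$ respectively. We get $\mathsf W2$ and $\mathsf W3$.
\item If $\alpha=1$, then $m_0\in\cH$, and $n_0/m_0$ is respectively $\gamma$, $\gamma/z^2$, $\gamma/y^2$ and $0$. In the third case $\gamma$ is imaginary, since $k_0$ is real. The first case lies in $\mathsf W16$, and the others give $\mathsf W4$.
\end{itemize}
For $\fh_0=\su(2)$ we have $m=m_0(z)(1+|\z|^2)^{-2}$ and $n=0$. So $m_0\in\cH$, and the argument for $\alpha=0$ gives $\mathsf W2$.

\subsection{Exponential fibres}

Now let $\dim\fu\ge2$, with $\p_\z\in\fu_0$ and an independent field $\tau(z)\p_\z\in\fu$. Subtracting an element of $\cP$, we may take $F=F(z,\eta)$. Then
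\begin{equation}\label{E:ode}
\Im\tau\cdot F_\eta-\chi(\tau\p_\z)F=2A\eta+q(z),\qquad A\in\cH,\quad\Delta^2q=0.
\end{equation}
Suppose $\dim\fu_0=1$, and normalize $\chi(\tau\p_\z)=1$. Equation \eqref{E:ode} has a solution in $\cP$, so we may take $F=\exp(\eta/\Im\tau+G(z))$. No non-zero polynomial in $\z,\bar\z$ times $F$ lies in $\cP$. Hence each $X=\xi\p_z+(a\z+\varphi(z))\p_\z\in\fh$ satisfies
\[
a\in\R,\qquad \xi\tau'-a\tau\in\R,\qquad (X+\bar X)G+\Im\varphi/\Im\tau=\Re\xi'+\chi .
\]
If $\tau$ is constant, $G_{z\bar z}|dz|^2$ is $\fh_B$-invariant. Otherwise $\fh_B=\aff(\R)$, and we may take $\tau=z$. Then $\Delta(yG)=c/y$. Shifts of $\z$ remove the harmonic ambiguity in $G$ or $yG$, and we get $\mathsf W5$.

\subsection{Flat fibres}

Let $\dim\fu_0\ge2$. With $\tau\p_\z\in\fu_0$, equation \eqref{E:ode} gives
\begin{equation}\label{E:quad}
F=(A\eta^2+q\eta)/\Im\tau+G(z).
\end{equation}
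If $\tau$ is constant, this can be rewritten, with $f,g$ holomorphic in $z$, as
\begin{equation}\label{E:quad2}
F=A|\z|^2+2\Re(\bar\z(f+\bar zg))+G(z).
\end{equation}
Here $f$ and $g$ matter only modulo polynomials of degree at most $1$. The shift $\z\mapsto\z+\varphi(z)$ adds $A\varphi$ to $f+\bar zg$.

\subsubsection{The case $\fh_B=\su(2)$}
By \eqref{E:ode}, $f\p_\z\mapsto m\Im f$ maps $\fu_0$ to $\cH$ with kernel $\langle\p_\z\rangle$. The image misses $|z-z_0|^2$ for $z_0$ in our domain, by the minimum principle. So $\dim\fu_0\le4$. A Levi subalgebra $\su(2)$ acts on $Y$ as on an affine bundle. Its linear part is some $\mathcal O(j)$, and $\fu_0$ is a real submodule of the polynomials of degree at most $j$. Thus $(j,\fu_0)$ is $(0,\C)$, $(1,\C^2)$ or $(2,\R^3)$.

For $j=0$ we have \eqref{E:quad2} with $A=\rho$, and we shift so that $f=0$. The rotation about $z=0$ forces $zg'-g$ to be quadratic. Then $g$ is quadratic, and a further shift removes it. All fields of $\fh$ are now split.

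For $j=1,2$ the Casimir operator is a non-zero scalar on local sections of $\mathcal O(j)$. So the action can be made linear in $\z$, and each homogeneous part of $F$ in $\z$ admits $\su(2)$. The rotation acts on $z^2\bar\z$ with weight $2-j/2\neq0$. So the linear part has $n=0$ and lies in $\cP$. By \eqref{E:quad}, the quadratic part is determined by $\fu_0$ and the invariant density $m=\rho^{1-j}$. It is therefore the second or third $Q$ of $\mathsf W6$. Indeed, for $j=2$ we have $\fu_0=\{f=b+i\beta z+\bar bz^2\}$, and $f\p_\z$ changes the third $Q$ by $2\Re(\bar\z(f-z^2\bar f))/\rho\in\cP$.

In all three cases $\Delta^2G$ is an invariant density, so $G\equiv c\rho\log\rho$. We get $\mathsf W6$.

\subsubsection{Reduction for solvable $\fh$}
We claim that $\fu_0$ has a $2$-dimensional submodule. Otherwise it has submodules $\langle1\rangle\subset U=\langle1,f_1,f_2\rangle$ with irreducible quotient. The map $f_2'/f_1'$ to $\P^1$ is equivariant, and $\fh$ acts on the target through a $1$-dimensional algebra. So the map is constant. Then $U\cap iU$ is a $2$-dimensional submodule.

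Take $\langle\p_\z,\tau\p_\z\rangle$ to be such a submodule. Then $\tau$ is equivariant for an action of $\fh$ by real M\"obius maps. So we may assume that $\tau=i$, or that $\tau=z$ and $\fh_B=\aff(\R)$. The function $A$ is a relative invariant. Hence we may assume that $A=1$ and all $\xi$ are affine, or that $A=y$ and $\fh_B=\aff(\R)$. The fields of $\fh$ are $X=(\lambda z+b)\p_z+(a\z+\varphi(z))\p_\z$ with $a$ constant.

\subsubsection{The case $\tau=i$, $A=1$}
Shift so that $f=0$ in \eqref{E:quad2}. Admissibility of $X$ means that $\xi g'+(\bar\lambda-a)g$ and $\varphi+\bar bg$ have degree at most $1$, and that
\begin{equation}\label{E:G}
(X+\bar X)G-2\Re(a)G+2\Re(\bar\varphi\bar zg)\equiv0 .
\end{equation}
If $g''=0$, then $\Delta^2G$ is a relative invariant, which gives $\mathsf W7$. Otherwise $g''$ is a holomorphic relative invariant, and it determines $a$. After rescaling, the possibilities are
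\[
g=e^z\text{ or }z^2\ \ (\fh_B=\C\p_z),\qquad g''=z^\gamma\ \ (\fh_B=\C z\p_z),\qquad g=z^2\ \ (\fh_B=\aff(\R)).
\]
The entries $\mathsf W8$--$\mathsf W10$ with $c=0$ give a solution $G_*$ of \eqref{E:G} with $\varphi=-\bar bg$. The remaining freedom in $\varphi$ shows that $\Delta^2(G-G_*)$ is a relative invariant modulo $\mathcal N=\Re(\C g'')$. Shifts of $\z$ by multiples of $z$ change it by arbitrary elements of $\mathcal N$.

For $g=e^z$ and for $g''=z^\gamma$, its character is that of $|e^z|^2$ and $|z^{\gamma+1}|^2$ respectively. This character does not occur in $\mathcal N^\C$, so we get $\mathsf W8$ and $\mathsf W9$. For $g=z^2$ we have $\mathcal N=\R$. Modulo constants, $\Delta^2(G-G_*)$ is then linear if $\fh_B=\C\p_z$, and is $cy^2$ if $\fh_B=\aff(\R)$. After a rotation of $z$ we get $\mathsf W10$.

\subsubsection{The case $\tau=i$, $A=y$}
Shift so that $g=0$. The remaining shifts have degree at most $1$ and change $f$ by quadratic polynomials. Choose the lift of $\p_z$ in $[\fh,\fh]$, so that it has $a=\chi=0$. It shows that $f'''$ is constant. If $f'''=0$, we remove $f$. All fields are then split, and we get $\mathsf W7$. Otherwise we normalize $f=z^3$. Modulo $\C\p_\z$, the lifts of $\p_z$ and $z\p_z$ must be $\p_z-6iz\p_\z$ and $z\p_z+2\z\p_\z$. They are admissible exactly when $G\equiv cy^5$, which gives $\mathsf W11$.

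\subsubsection{The case $\tau=z$}
Shifts of $\z$ and elements of $\cP$ change $q$ in \eqref{E:quad} by $A\cdot\Harm+y\cH$. The class of $q$ is killed by $\p_x$ and is an eigenvector of the Euler field. The biharmonic functions are $\Harm+y\Harm$. The harmonic functions in $y\Harm+y\cH$ are spanned by $y$, $xy$ and $\Im z^3$. Up to a factor this leaves:
\begin{align*}
A=y:&\quad q\in\Harm/\langle y,xy,\Im z^3\rangle,&q&\in\{0,\ \Im z^4,\ 1\};\\
A=1:&\quad q/y\in\Harm/\langle1,x,y,x^2-y^2\rangle,&q/y&\in\{0,\ xy,\ \Re z^3\}.
\end{align*}
If $A=y$ and $q\in\{0,\Im z^4\}$, then $i\p_\z$ is admissible and we are in the case $\tau=i$. If $A=1$ and $q=0$, then $\Delta^2G$ is a relative invariant, and we get $\mathsf W7$.

In the other three cases, $\varphi$ is determined up to the space of holomorphic functions with $A\Im\varphi\in y\cH$. This space is $\C+\C z$ for $A=y$, and $\langle1,z,z^2\rangle$ for $A=1$. It acts on $\Delta^2G$ through the space $\mathcal N$ of functions $\Delta^2(q\Im\varphi/y)$. We find:
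\[
\begin{array}{c|c|c|c}
(A,q)&\text{lifts of }\p_z,\ z\p_z&\text{degree $d$ of }\Delta^2G&\text{degrees in }\mathcal N\\ \hline
(y,1)&\p_z,\ \ z\p_z-\z\p_\z&-6&-5,-4\\
(1,xy^2)&\p_z,\ \ z\p_z+3\z\p_\z&1&0\\
(1,y\Re z^3)&\p_z-\frac34z^3\p_\z,\ \ z\p_z+4\z\p_\z&3&1
\end{array}
\]
These lifts are admissible for $G=0$. So the condition on $G$ is that, modulo $\mathcal N$, the function $\Delta^2G$ is homogeneous of degree $d$ and is killed by $\p_x$. Since $d$ is not a degree in $\mathcal N$, a shift makes $\Delta^2G$ homogeneous. Then $\p_x\Delta^2G$ vanishes in the first and third rows, and is an arbitrary constant in the second. We get $\mathsf W12$, $\mathsf W13$ and $\mathsf W14$.

\subsection{Small vertical ideal}\label{SS:small}

Finally let $\dim\fh_0\le1$. Then $\dim\fh_B\ge3$, so $\fh_B$ is $\su(2)$ or $\su(1,1)$, or it contains $\C\p_z$.

\subsubsection{The case $\fh_B=\su(2)$ or $\su(1,1)$}
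Here $\fh=\fh_B\oplus\fh_0$ and $\dim\fh_0=1$. By (F4), $\fh_B$ acts linearly in coordinates $(Z_1,Z_2)$ with $z=Z_2/Z_1$. The ideal $\fh_0$ is spanned by $\lambda E$, where $E$ is the Euler field and $\Re\lambda\neq0$. The product $\hat F=|Z_1|^2F$ transforms as a function. Put
\[
r=|Z_1|^2\pm|Z_2|^2,\qquad\Phi=Z_2^2/(\bar Z_1^2r).
\]
The field $bZ_2\p_{Z_1}\mp\bar bZ_1\p_{Z_2}$ changes $\Phi$ by $\mp2\bar bZ_2/\bar Z_1^3$, so $\Re(\gamma\Phi)$ admits $\fh_B$.

Subtracting a suitable $f(r)$ from $\hat F$ makes $m=0$. Then $n$ is invariant and antiholomorphic in $\z$, so it is determined by one value. Subtracting some $\Re(\gamma\Phi)$ makes $n=0$. What remains is a multiple of $r\log r$. Thus $\hat F\equiv f(r)+\Re(\gamma\Phi)$.

We have $\gamma\neq0$, since $iE$ is not admissible. So the eigenvalue $\lambda-3\bar\lambda$ of $\lambda E$ on $\Phi$ is real. Hence $\lambda$ is real and $f\equiv c/r$. Taking $\z$ proportional to $Z_1^{-4}$ gives $\mathsf W15$.

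\subsubsection{The case $\C\p_z\subset\fh_B$}
If $\fh_B=\fsl_2(\C)$, the Borel subalgebra fixing a fibre acts on it either faithfully or through its abelian quotient. In both cases its Cartan subalgebra has generic orbits of the same dimension. So the preimage of $\aff(\C)$ is still transitive, and we may assume $\C\p_z\subsetneq\fh_B\subset\aff(\C)$.

If $\fh_0=0$, then $\fh=\aff(\C)$, and the lifted translations commute and have rank $1$ or $2$. If $\fh_0=\langle\p_\z\rangle$, they commute with $\p_\z$. We can then normalize them to $\p_z$ and $i\p_z+\psi(z)\p_\z$, with $\psi'$ a real constant. After a further change of $\z$, the lift of $b\p_z$ is one of
\[
\text{(i) }\ b\p_z,\qquad\text{(ii) }\ b\p_z+\bar b\p_\z\ \ (\fh_0=0),\qquad\text{(iii) }\ b\p_z+2i\bar bz\p_\z\ \ (\fh_0=\langle\p_\z\rangle).
\]
These lifts are commutators, so they have $\chi=0$.

(i) All fields of $\fh$ are split, and $m,n,k$ are independent of $z$. By \eqref{E:mnk}, $F\equiv H(\z)+\Re(z^2\overline{g(\z)})+c|z|^4$ with $g$ holomorphic. If $g'=0$, then (F3) gives $\mathsf W16$. Otherwise take $g$ as the coordinate $\z$. Then $\fh$ acts affinely on $\z$, so $m$ is a multiple of $R(\z)$. For $c=0$ we get $\mathsf W16$. For $c\neq0$, the absolute invariant $|n|^2/(mk)$ is constant, hence so is $m$. A shift of $\z$ by a multiple of $z^2$ then removes $g$.

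(ii) The dilations are $az\p_z+\bar a\z\p_\z$. Put $t=z-\bar\z$. For some $\gamma$, the invariants $m,n,k$ are multiples of $|t^{\gamma-1}|^2$, $t^{\gamma-3}\bar t^{\bar\gamma}$ and $|t^{\gamma-2}|^2$. The relation $n_\z=m_{zz}$ excludes $\gamma=0$. Subtracting a multiple of $|t^\gamma|^2$ makes $m=0$. Then $n=0$ and $k$ is constant, so $k=0$ unless $\gamma=2$. We get $\mathsf W17$.

(iii) Put $t=\eta-|z|^2$. Removing $m$, $n$ and $k$ in turn, as for $\mathsf W15$, gives $F\equiv f(t)+\Re(\gamma z^2\bar\z)+c|z|^4$. The algebra $\fh$ contains a field $D=\lambda z\p_z+(2\Re(\lambda)\z+i\beta)\p_\z$ with $\lambda\neq0$ that moves $t$. So $f''$ is an exponential or, after a translation, a power. If $f''$ is constant, a shift brings $F$ into $\mathsf W16$. Otherwise the eigenvalue of $D$ on $f$ differs from its eigenvalues $2\lambda+2\Re\lambda$ on $z^2\bar\z$ and $4\Re\lambda$ on $|z|^4$. So $\gamma=c=0$, and we get $\mathsf W5$ or $\mathsf W18$.

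\smallskip
Each function was obtained as a solution of the admissibility equations for a transitive set of fields, so each is homogeneous. This proves Theorem~\ref{T:waves}.

\section{Cases with a Heisenberg ideal}\label{S:heis}

Let $\fn=W\oplus\langle\p_w\rangle\cong\heis_{2j+1}$ be an ideal of $\fg$, with symplectic form $\sigma$ on $W$. The fields of $\fn^\C$ vanishing at a point project to an isotropic subspace $L\subset W^\C$. The algebra $\fn$ preserves the contact form with Reeb field $\p_w$, whose differential restricts to a non-zero multiple of $\sigma$. So $\fn$ acts freely on $M$, and $L\cap\bar L=0$. Moreover $\fg=W\oplus\fg_1$, where $\fg_1$ is the stabilizer of $W$.

Suppose $\fn$ has rank $j+1$, so that $L$ is Lagrangian. Straighten a real Lagrangian subspace transverse to $L$ to $\langle\p_{\z_1},\dots,\p_{\z_j}\rangle$. After a shift of $\z$, a dual basis of $W$ is $\sum_l\tau_{kl}(z)\p_{\z_l}+2\z_k\p_w$, where the symmetric matrix $\tau$ represents $L$. So $M$ takes the Siegel--Jacobi form
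\begin{equation}\label{E:jac}
v=\eta^{T}(\Im\tau(z))^{-1}\eta+F(z),\qquad z\in\C^{3-j}.
\end{equation}
The locus $\z=0$ is where the isotropy of $\fn^\C$ lies in $W^\C$. Hence $\fg_1$ preserves it and acts transitively on the Levi non-degenerate hypersurface $M'=\{v=F(z)\}$. The map $\tau$ is equivariant.

\begin{prop}\label{P:jac}
If $\fg$ has an ideal $\heis_5$ of rank $3$, then $M$ is listed.
\end{prop}

\begin{proof}
The algebra $\fl=\fg/\fn$ has dimension at least $3$ and acts transitively by homotheties of $F_{z\bar z}|dz|^2$. If $\tau$ is constant, $M$ is $v=Q(\eta)+F(z)$ for a quadratic form $Q$. By (F3), this is a twisted tube or a tube with affine isotropy $\so(Q)$.

Let $\tau$ be non-constant, with image a curve $\Gamma$ in the Lagrangian Grassmannian $Q^3\subset\P^4$. An element of $\fl$ that is scalar on $W$ fixes every $z$. It is then an isometry, so the scalar and the element vanish. Thus $\fl^\C\subset\so_5(\C)$.

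If a non-zero element of $\fl^\C$ fixes $\Gamma$ pointwise, then $\Gamma$ lies in an eigenspace, which has dimension at most $3$. Otherwise $\fl^\C=\fsl_2$, and $\Gamma$ is the closed orbit of an irreducible submodule of $\C^5$. So $\Gamma$ is a line or a conic, or else $\fl=\fsl_2(\R)$ and $W=S^3\R^2$.

\emph{Line.} All $L$ contain a fixed non-real vector $p$. If $\sigma(p,\bar p)=0$, then $\langle\Re p,\Im p,\p_w\rangle$ is an abelian ideal of type $(2,1)$ for which $\ell$ traces a line. So $M$ is a homogeneous wave by Lemma~\ref{L:inc}. Otherwise we may take $\tau=\operatorname{diag}(\pm i,z)$, and $\fl$ acts on $z$ through $\fsl_2(\R)$. Then $M$ is the twisted tube $v=\pm|\z_1|^2+\eta_2^2/y+f(y)$ with $f''=cy^\beta$.

\emph{Conic.} The stabilizer of $\Gamma$ is $\gl_2(\C)$, the centralizer of an element $J$ whose square is scalar on $W^\C$. The subalgebra $\fl^\C$ contains $\fsl_2$ or has centre $\C J$. Either way it determines $\C J$, so we may take $J$ real. Its real centralizer is $\fsl_2(\R)\oplus\so(Q)$ for a binary quadratic form $Q$, or is $\fu(2)$.

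In the first case $M$ is $v=Q(\eta)/y+f(y)$ with $f''=cy^\beta$, a tube with affine isotropy. In the second case $F=c\log\rho$, and in suitable coordinates $b\in W=\C^2$ translates $\z$ by $(b_1+zb_2,\ \bar b_2-z\bar b_1)$. This field changes the quadratic term of $\mathsf J1$ by the pluriharmonic function $2\Re(\bar b_1\z_1-b_2\z_2)$. So $M$ is $\mathsf J1$.

\emph{The module $S^3\R^2$.} Here $\Gamma$ consists of the tangent lines of a twisted cubic. So $\tau=\left(\begin{smallmatrix}z^3/3&z^2/2\\z^2/2&z\end{smallmatrix}\right)$ and $F=c\log y$, which is $\mathsf J2$.
\end{proof}

\section{Cases with an abelian ideal of dimension at least 3}\label{S:large}

\begin{theorem}\label{T:large}
If $\fg$ has an abelian ideal of dimension at least $3$, then $M$ is listed.
\end{theorem}

For type $(4,0)$, $M$ is a tube and $\fh$ is an affine symmetry algebra of its base, of dimension at least $4$. We treat the other three types in turn. Each time we assume that $\fg$ has no ideal of the earlier types.

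\subsection{Type $(2,1)$}

By Lemma~\ref{L:inc} and Theorem~\ref{T:waves}, we may assume that $\fa=\langle\p_{w_1},\p_{w_2},Z\rangle$ with $Z=z_1\p_{w_1}+z_2\p_{w_2}$. Then $M$ is $\det(v,y)=F(z_1,z_2)$, and $\fh\subset\gl(\fa)$ has dimension at least $5$. If $\fh$ contained the identity, we could shift $w$ so that $F=0$, which is Levi degenerate. So $\fh$ embeds in $\fsl_3(\R)$. Its image is $\fsl_3(\R)$, a proper parabolic subalgebra, or the derived algebra of a maximal one. In the first case we replace it by the transitive stabilizer of a plane.

Suppose $\fh$ preserves no plane in $\fa$. Then it preserves a line, say $\langle\p_{w_1}\rangle$, and contains $\fsl_2(\R)\ltimes\R^2$ with $\R^2=\langle\p_{z_1},z_2\p_{z_1}\rangle$. Lift $\R^2$ to an $\fsl_2(\R)$-submodule of $\fg$. Its bracket is invariant, so it lies in $\langle\p_{w_1}\rangle$. Thus the preimage of $\R^2$ is an ideal $\heis_5$ of rank $3$, and Proposition~\ref{P:jac} applies.

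Suppose $\fh$ preserves $\langle\p_{w_1},\p_{w_2}\rangle$. It acts on $Y$ by real affine fields $Bz+b$, including all translations. The linear parts $B$ contain $\fsl_2(\R)$ or a Borel subalgebra of $\gl_2(\R)$. After adding multiples of $Z$, the lifts of $\p_{z_1}$ and $\p_{z_2}$ have bracket $c_0Z$. If $c_0=0$, they span with $\p_{w_1},\p_{w_2}$ the only abelian hyperplane in the preimage of the translations. This is an ideal of rank $4$, so $M$ is a tube with affine isotropy.

Let $c_0\neq0$. Invariance of the bracket forces the linear part on $w$ to be $B+\operatorname{tr}B$. The function $\det(x,y)^2$ admits all such fields. Its translations lift to $X_b=b\cdot\p_z+2\det(b,z)Z$, with $[X_b,X_{b'}]=-6\det(b,b')Z$. So for some $c\ne0$, the function $F-c\det(x,y)^2$ admits $\fh$ with commuting translations. As before, it can be written as $f(y)$ with $\fh$ acting affinely on $(y,v)$. Therefore $(By)\cdot\p_yf-2\operatorname{tr}(B)f$ is a sum of a linear and a quadratic form. Shifts of $w$ add arbitrary such forms to $f$.

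In the Borel case, the diagonal matrices give $f=c'y_1^2y_2^2$, and the shear gives $c'=0$. At $z=(i,0)$, $w=0$ the equation then reads $v_2=v_1y_2-cx_2^2+\cdots$, which is Levi degenerate. In the $\fsl_2(\R)$ case, Whitehead's lemma makes $f$ constant, and it is non-zero for the same reason. We get $\mathsf E1$.

\subsection{Type $(3,1)$}

By Lemma~\ref{L:inc}, $\dim\fa=4$, so $\fh\subset\gl(\fa)$ has dimension at least $4$. It contains no real scalars, because the plane curves $S_z$ are not straight. So $\fh^\C$ acts faithfully on $\P^3$, preserving the curves $\ell$ and $\bar\ell$.

If $\ell$ spans $\P^3$, then $\dim\fh\le3$. Suppose $\ell$ spans a plane $\Pi\neq\bar\Pi$. The projective fields of $\Pi$ preserving $\ell$ and the line $\Pi\cap\bar\Pi$ form an algebra of dimension at most $1$, unless $\ell$ is a conic tangent to that line. In that case the algebra has dimension $2$ and acts faithfully on the line. Since $\fh^\C$ is faithful on $\Pi\cup\bar\Pi$, we get $\dim\fh\le2$ in both cases.

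So $\ell$ is a line skew to $\bar\ell$. Then $\fa=\C^2$ and $\fh\subset\gl_2(\C)$. In suitable coordinates $b\in\fa$ translates $w$ by $(b_1+zb_2,-\bar b_1,-\bar b_2)$. The function $U=w_1+\bar w_2+z\bar w_3$ is a coordinate on $\C^3/\fa_z$, and $\fh_z$ acts on it by complex affine fields. Hence $S_z$ is a circle or a logarithmic spiral, with some centre $B(z)$, and $\fh_z$ acts on $U$ through a $1$-dimensional algebra. Shifts of $w$ remove $B$ exactly when the relative invariant $B_{zz\bar z}$ vanishes.

The complex scalars in $\fh$ form an ideal $\fh_0$ of dimension at most $1$. If $\fh_0\neq0$, then $B_{zz\bar z}=0$. The quotient $\fh_B$ has dimension at least $3$. It is not $\fsl_2(\C)$, whose stabilizer acts on $U$ by all complex scalars.

If $\fh_B$ is $\su(2)$ or $\su(1,1)$, then $\fh_0\neq0$ and $S_z$ is a circle, and we get $\mathsf E2$. Otherwise $\fh_B\subset\aff(\C)$, and $[\fh,\fh]$ consists of the unipotent translations of $z$. So $B_{zz\bar z}$ and $S_z-B(z)$ are constant. If $B_{zz\bar z}\neq0$, then $\fh=\aff(\C)$ and $az\p_z$ multiplies $U$ by $2a+\bar a$. This takes all complex values, which is impossible. So we may take $B=0$, and we get $\mathsf E3$.

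\subsection{Type $(3,0)$}

Here $\dim\fh\ge5$. If $\dim\fb=1$, its preimage is an abelian ideal of rank $4$. If $\dim\fb\ge2$, Lemma~\ref{L:cent} applies. So let $\fh\subset\gl_3(\R)$. Let $\fh_0$ and $\fh_B$ be the kernel and image of its action on the curve $Y$. Since $\fh_B\ne\fsl_2(\C)$, we have $\fh_0\neq0$ and $[\fh_z,\fh_z]\subset\fh_0$.

The algebra $\fh_z$ has dimension at least $3$. By \cite[\S3]{DKR}, an affinely homogeneous surface with three independent symmetries is a quadric, a cylinder, or the Cayley surface.

\emph{Central quadrics and cones.} If $\fh_z$ contains $\so(3)$ or $\so(2,1)$, then $\fh\supset\fsl_3(\R)$ for dimension reasons, and $\fh$ cannot be transitive on $Y$. Otherwise $S_z$ is a cone and $\fh_z$ is solvable. The nilpotent elements of $\fh_0$ then form a line of regular nilpotents. Its normalizer in $\gl_3(\R)$ has dimension $4$, a contradiction.

\emph{Cylinders.} By (F1), the direction $r(z)$ of the rulings is not constant. The ideal $\fh_0$ fixes each $r(z)$ and contains no non-zero scalars. So all $r(z)$ lie in a plane on which $\fh_0$ acts by scalars. Thus $M$ is given by $(v_1-\theta(z)v_2,\ v_3)\in C_z$, where $C_z$ is a plane curve that is not straight. The algebra $\fh_B$ preserves the level curves of $\theta$.

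If $\dim\fh_B\ge3$, then $\fh_B=\C\p_z\oplus\langle z\p_z\rangle$, and we may take $\theta=y$. Then $z\p_{w_1}+i\p_{w_2}\in\fg$, contrary to $\delta=0$.

So $\dim\fh_0\ge3$. Since $C_z$ has at most two affine symmetries, $\fh_0$ contains for each $z$ a matrix with image $r(z)$. Hence it contains $E_{13}$ and $E_{23}$. Their lifts $X=w_3\p_{w_1}+h\p_w$ and $w_3\p_{w_2}+h'\p_w$ have bracket $h_3\p_{w_2}-h_3'\p_{w_1}\in\fa$. So $h_3$ is real and $X$ preserves $v_3$. This forces $C_z$ to be straight, a contradiction.

\emph{Paraboloids and the Cayley surface.} Let $\fu$ be the set of nilpotent elements of $\fh_0$ of rank at most $1$. The symmetry algebra of $v_1=Q(v_2,v_3)$ is $\mathfrak{co}(Q)\ltimes\R^2$. So in this case $\fu=\fh_0\cap\R^2$ is an ideal of $\fh$, and it contains $[\fh_z,\fh_z]\neq0$. If $\dim\fu=2$, its preimage is an ideal $\heis_5$ of rank $3$, and Proposition~\ref{P:jac} applies. If $\dim\fu=1$, it is an eigenline of a non-scalar element of $\mathfrak{co}(Q)$, hence a null line. In suitable coordinates it acts on $S_z$ by $v_3\p_{v_1}+\p_{v_2}$.

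For the Cayley surface $v_1=v_2v_3-v_3^3/3$, the set $\fu$ is again an ideal spanned by this field. In both cases $\fh$ normalizes $\langle E_{13}\rangle$, so $\langle\p_{w_1},\p_{w_2}\rangle$ is an ideal of $\fg$. A lift of $E_{13}$ is $w_3\p_{w_1}+h\p_w$ with $h_3$ a real constant and $\Im h_2\neq0$. So the saturation of that ideal has type $(2,1)$, which was excluded.

\smallskip
This proves Theorem~\ref{T:large}.

\section{Cases without abelian ideals of dimension at least 3}\label{S:small}

\begin{theorem}\label{T:small}
If all abelian ideals of $\fg$ have dimension at most $2$, then $M$ is listed.
\end{theorem}

We assume this hypothesis throughout \S\S\ref{SS:h5}--\ref{SS:ss}.

\subsection{Five-dimensional Heisenberg ideals}\label{SS:h5}

We need two remarks on a function $f(y_1,y_2)$. If its Hessian is $\mathrm{SL}_2(\R)$-invariant, it equals $a(y_1dy_2-y_2dy_1)^2$, and symmetry of the third derivatives gives $a=0$. If a Cartan subgroup of $\mathrm{GL}_2(\R)$ multiplies the Hessian by the determinant, then in complex eigencoordinates it equals $a\frac{y_2}{y_1}dy_1^2+c\,dy_1dy_2+a'\frac{y_1}{y_2}dy_2^2$. In the same way, $a=a'=0$.

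\begin{lem}\label{L:h5}
If $\fg$ has an ideal $\fn\cong\heis_5$, then $M$ is listed.
\end{lem}

\begin{proof}
By Proposition~\ref{P:jac} we may assume that $\fn$ has rank $4$. Then $L$ is a fixed $\fg$-invariant line. We have $\sigma(L,\bar L)\neq0$, since there is no $3$-dimensional abelian ideal. So $W=W_1\oplus W_2$ invariantly, with $W_1^\C=L+\bar L$. The hypersurface is
\[
v=\pm|\z|^2+\det(x,y)+f(y_1,y_2),
\]
where $W_1$ translates $\z$ and $W_2$ translates $x\in\R^2$. The rotation of $\z$ lies in $\fg$. The algebra $\fg$ acts on the $y$-plane through a transitive affine algebra $\fl$, which scales the Hessian of $f$ by the trace.

If $\fl$ contains exactly one direction of translations, the centralizer of $\fn$ has dimension $2$. Together with the invariant line in $W_2$, it gives a $3$-dimensional abelian ideal.

If $\fl$ contains no translations, it embeds in $\gl(W_2)$. An ideal of $\fl$ spanned by a nilpotent $N$ would give the abelian ideal $\langle N,NW_2,\p_w\rangle$. So $\fl$ is a Cartan subalgebra or contains $\fsl_2(\R)$, and it has a fixed point. By the remarks above, $f$ is quadratic. The same holds if $\fl$ contains all translations. So $M$ is a hyperquadric.
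\end{proof}

\subsection{A two-dimensional abelian ideal}

Let $\fa$ have type $(2,0)$. Then $\dim\fh\ge6$ and $\dim\fb\ge2$. When $\fb$ is transitive we use the notation of Lemma~\ref{L:cent}. The curve $S$ is not straight, and $M$ is listed in each of the following situations.

\begin{enumerate}
\item[(a)] $K=|\z|^2e+K_\kappa(z)e_1$, where $e,e_1$ are eigenvectors of all $A$, and $Ae_1=0$ if $\kappa\neq0$. Then $M$ is a twisted tube over the surface $v-2\eta^2e\in S$.

\item[(b)] $K=K'e$ with $Ae=0$, where $K'$ is as in Lemma~\ref{L:flag} or equals $\eta^2/y+c\log y$. Then $S$ is a graph along $e$ of a function $f$ with $f''dt^2$ affinely invariant. So $f$ is a multiple of $t^2$ or $\log t$, and $M$ is $v=K'+c'K_\kappa(z_3)$. This is listed by Lemma~\ref{L:flag}, or is a twisted tube.

\item[(c)] The translations of $Y=\C^2$ lie in $\fb$ and form an ideal of $\fh$. Then $K$ is a pair of Hermitian forms. If they are not simultaneously diagonalizable, they have one or two common null lines, and each gives a $4$-dimensional abelian ideal. So $K=|z_1|^2e_1+|z_2|^2e_2$. The matrices $\exp A$ preserve the cone of values of $K$, so (a) applies.
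\end{enumerate}

\subsubsection{The ideal $\fb$ is semisimple}
Then $\fg=\fb\oplus\fg'$ with $\fg'/\fa\subset\gl_2(\R)$. If $\dim\fb\ge6$, then by (F4) $\fb$ is transitive and $\fg'$ acts trivially on $Y$. So $A\omega=0$ for all $A$, and (b) applies.

Let $\dim\fb=3$. Then $\fg'/\fa$ is a Borel subalgebra or contains $\fsl_2(\R)$. The centre of $\fg$ lies in $\fa$, so it is zero. If $\fb$ has rank $1$ on $Y$, then $Y$ is a product of two curves. Lemma~\ref{L:ss}, applied over the curve on which $\fb$ acts, gives a central element, a contradiction.

If $\fb$ has rank $2$, then $[\fg',\fg']$ acts trivially on $Y$ by (F4). Since $\fsl_2(\R)$ preserves no plane curve, $\fg'/\fa$ is a Borel subalgebra. Its shear lifts to $N=(w_1+h_2)\p_{w_2}+h_1\p_{w_1}$, and $h_1$ is constant because $N$ commutes with $\fb$. Modulo $\p_{w_2}$, the complex line spanned by $N-h_1\p_{w_1}$ is $\fg$-invariant. The lift of the identity has distinct real eigenvalues on $\langle N,\p_{w_1}\rangle$, so this line is real. Then $(w_1+h_2)\p_{w_2}\in\fg$, contrary to (F1).

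\subsubsection{A minimal abelian ideal}
Otherwise let $\fm\subset\fb$ be a minimal abelian ideal of $\fh$. Brackets of lifts give an equivariant map $\beta:\Lambda^2\fm\to\fa$. It has no kernel in $\fm$, since $\fa$ is a maximal abelian ideal. So $\dim\fm\ge2$.

If $\fm$ has rank $2$ on $Y$, it consists of constant fields. By irreducibility it is $\R^2$ or $\C^2$, and (c) covers the latter. If $\fm$ has rank $1$, it consists of fields $f(z)\p_\z$. Any three fields of this form in $\fb$ satisfy $f_1\beta_{23}+f_2\beta_{31}+f_3\beta_{12}=0$, with $\beta_{ij}\in\R^2$. As $\beta\neq0$, the space of all these fields is $2$-dimensional and equals $\fm$.

So we may assume $\dim\fm=2$. The image of $\beta$ is an invariant line $\langle e\rangle$. Hence $\fh/\fb$ lies in a Borel subalgebra and $\dim\fb\ge3$. Let $\fb^\circ$ be the centralizer of $\fm$ in $\fb$. By irreducibility, $\fb/\fb^\circ$ is $0$, $\so(2)$ or $\fsl_2(\R)$. In the last case $\fb$ is transitive: it acts transitively on $y\in\R^2$ in rank $2$, and on the ratio $f_2/f_1$ in rank $1$.

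The quotient $\fb^\circ/\fm$ acts effectively on $Y/\fm$, by translations in rank $2$ and holomorphically in rank $1$. If its dimension is at least $2$, then $\fb$ is transitive. If its dimension were $1$, then $\fb^\circ$ would be abelian. By irreducibility its bracket would take values in $\langle e\rangle$, so it would have a kernel. This would give a $3$-dimensional abelian ideal.

Thus, if $\fb$ is not transitive, $\fb=\so(2)\ltimes\fm$ and $\fh/\fb$ is a Borel subalgebra. Then $\fg$ is solvable. Its nilradical is spanned by the preimage of $\fm$ and a lift $N$ of the shear. By irreducibility $[N,\fm]\subset\langle e\rangle$. So the nilradical is $\heis_5$, and Lemma~\ref{L:h5} applies.

\subsubsection{The ideal $\fb$ is transitive and $\dim\fm=2$}
Let $\fm$ have rank $2$. If $\fb^\circ\neq\fm$, then (c) applies. Otherwise $\fb=\fsl_2(\R)\ltimes\R^2$ and $K=\det(x,y)e+f(y)$. By \S\ref{SS:h5} the Hessian of $f$ vanishes, so (a) applies.

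Let $\fm=\langle\p_\z,\tau(z)\p_\z\rangle$, and complete $e$ to a basis $e,e'$. Integrating as in \eqref{E:ode} and shifting $\z$, we get
\[
K=(\eta^2e+\eta\,\Im\psi(z)\,e')/\Im\tau+K^\flat(z)
\]
with $\psi$ holomorphic.

First suppose $\tau$ is constant and $\psi$ is not. In suitable coordinates $K=|\z|^2e+\Re(\bar\z z)e'+K^\flat(z)$. Invariance of the mixed term of $\omega$ shows that the fields of $\fb$ are $(az+b)\p_z+(a\z+b')\p_\z$ with $a$ imaginary. By transitivity $\fb^\circ$ consists of all translations, and (c) applies.

Next suppose $\tau=z$. By transitivity and irreducibility, $\fh$ acts on $z$ through all of $\fsl_2(\R)$, and so does $\fb$. Lift $\fm$ to a module $W$ of a Levi subalgebra of $\fb$. Modulo $e$, the fields of $(W+\fa)^\C$ vanishing at a point form a line. The rotation about $z$ preserves this line with non-zero weight, so it lies in $W^\C$. This means $\psi\in\langle1,z\rangle$, so the term of $K$ containing $\psi$ is pluriharmonic.

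It remains to treat $K=\eta^2e/\Im\tau+K^\flat(z)$. The form $i\p\bar\p K^\flat$ is the restriction of $\omega$ to the $\omega$-orthogonal complement of $\p_\z$, so it is $\fh$-equivariant. As in Lemma~\ref{L:cent}, $K^\flat=K_\kappa e_1$. If $\tau$ is constant, (a) applies. If $\tau=z$, then $K^\flat=e_1\log y$ and $Ae_1=0$. For $e_1$ parallel to $e$, (b) applies. Otherwise $S$ is $v_2=\beta\log v_1$ in the basis $e,e_1$, and $M$ is $\mathsf K6$.

\subsection{A one-dimensional abelian ideal}

Now let $\langle\p_w\rangle$ be the only non-zero abelian ideal, and let $\fn$ be the nilradical. Its centre is $\langle\p_w\rangle$. If its class were at least $3$, the second last non-zero term of its lower central series would be a larger abelian ideal. So $\fn=\heis_{2j+1}$ with $0\le j\le3$. For $j=3$, $\fn$ is transitive and $M$ is a hyperquadric. For $j=2$ we use Lemma~\ref{L:h5}.

Let $j\le1$. The radical of the centralizer of $\fn$ is nilpotent, so this centralizer is $\fs\oplus\langle\p_w\rangle$ with $\fs$ semisimple. Thus $\fg=\fs\oplus\fg'$, where $\fl=\fg'/\fn$ consists of outer derivations of $\fn$. For $j=0$, $\fg'$ is $\R$ or $\aff(\R)$. For $j=1$, $\fl\subset\gl_2(\R)$ is irreducible. In all cases $\dim\fg'\le7$, so $\fs\neq0$. If $\fg'=\R$, Lemma~\ref{L:flag} applies.

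\subsubsection{The ideal $\heis_3$ has rank $3$}
Its centralizer on each leaf is nilpotent. So $\fs^\C$ acts effectively on the curve of leaves, $\dim\fs=3$ and $\dim\fl\ge2$. By Lemma~\ref{L:ss}, $\p_w$ is central and $\fp$ acts on a leaf through $\C\p_w$. So $\fl=\fsl_2(\R)$ and the variables separate: $v=cK_\kappa(z_3)+\det(x,y)+f(y_1,y_2)$. By \S\ref{SS:h5}, $f$ is affine, and $M$ is a twisted tube over a paraboloid.

\subsubsection{The ideal $\heis_3$ has rank $2$}
We use \eqref{E:jac}. If $\tau$ is not constant, then $\fl\supset\fsl_2(\R)$. By (F4), $\fs\oplus\fsl_2(\R)$ acts on the $z$-surface as on $\P^1\times\P^1$. So $M$ is the twisted tube $v=\eta^2/y_1+c\log y_1+c'K_\kappa(z_2)$.

If $\tau$ is constant, $M$ is $v=\pm|\z|^2+F(z)$. The algebra induced on $M'$ is $\fs\oplus\R$ or $\fs\oplus\aff(\R)$. Lemma~\ref{L:flag} covers the first case.

\subsubsection{The algebra $\fs\oplus\aff(\R)$}
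It remains to treat a transitive action of this algebra on $N=M$ or $N=M'$. By (F1), $\aff(\R)$ has rank $2$, so its centralizer on each leaf is $\aff(\C)$. Hence $\fs^\C$ acts effectively on the leaf space. This space is $\P^1$ for $M'$. It is $\P^2$ or $\P^1\times\P^1$ for $M$, since then $\dim\fs\ge6$.

A symmetry of $N$ commuting with $\fs\oplus\aff(\R)$ would give a central element of $\fg$, and there is none. By Lemma~\ref{L:ss}, $\fp$ therefore maps onto $\aff(\C)$. So the ambient space is $\mathrm{SL}_2(\C)$ for $M'$, and $\mathrm{SL}_2(\C)\times\P^1$ for $M$. In both cases $\aff(\R)$ acts by right translations.

For $M'$, write the columns of a matrix as $Z,W$. Then $\fs$ preserves a Hermitian form, and $\aff(\R)$ acts by $(Z,W)\mapsto(\lambda Z,\ W/\lambda+tZ)$. The orbits are $\Im\langle W,Z\rangle=\alpha$. Restoring $\z$ replaces $W$ by $W\mp i|\z|^2Z$, which gives $\mathsf C5$.

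For $M$, the algebra $\fs$ has two simple factors or is $\fsl_2(\C)$. In the first case $M$ is a product with an open subset of $\P^1$, so it is Levi degenerate. In the second case the $\fs$-orbits are the fibres of $(g,p)\mapsto g^{-1}\bar p\in\P^1$, and $M$ is the preimage of $\R\P^1$. Then $M$ admits $\fs\oplus\fsl_2(\R)$, which is larger than $\fg$. So neither case occurs.

\subsection{Semisimple symmetry algebras}\label{SS:ss}

Let $\fg$ be semisimple. Since $8\le\dim\fg\le13$, the algebra $\fg^\C$ is one of
\[
\fsl_3,\qquad\fsl_2^{\,3},\qquad\so_5,\qquad\fsl_3\oplus\fsl_2,\qquad\fsl_2^{\,4},\qquad\so_5\oplus\fsl_2 .
\]
Let $\fq\subset\fg^\C$ be the isotropy algebra of the base point in $\C^4$. It has codimension $4$ and contains no non-zero ideal. It does not split along a decomposition of $\fg$ into real ideals, because a hypersurface orbit of a product action is Levi degenerate. This excludes $\so_5\oplus\fsl_2$, where dimensions force $\fq$ to be a sum of two parabolic subalgebras.

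Let $t\in\fg$ be Killing-dual to the contact form at the base point. Then $t$ is orthogonal to $\fq+\bar\fq$. By (F1) it has a non-zero component in each simple factor.

Suppose the isotropy of $M$ rescales the contact form. Then $t$ is nilpotent with an orbit of dimension $8$, and $\fq$ and $\bar\fq$ are polarizations. In the remaining algebras such a $t$ is regular. So $\fq$ and $\bar\fq$ both equal the unique Borel subalgebra containing $t$, which is absurd.

So there is an invariant contact form. The orbit of $t$ has dimension $6$, which excludes $\fsl_2^{\,4}$. An element representing the Reeb direction commutes with $t$ and is not orthogonal to it. So $t$ is not nilpotent, and $\fq$ is not parabolic. By Lemma~\ref{L:ss}, $\fq$ is not an ideal of codimension one in a parabolic subalgebra either.

For $\fsl_3\oplus\fsl_2$ and $\fsl_2^{\,3}$, project $\fq$ to the factors. Either $\fq$ has codimension one in a parabolic subalgebra, or it is the sum of a diagonal $\fsl_2$ and a Borel subalgebra of the third factor. What remains is $\fq=\fq_1\oplus\fq_2$. Here $\fq_1$ is a Cartan subalgebra of one $\fsl_2$ or the diagonal in two, and $\fq_2$ is parabolic in the other factors. The element $t$ is nilpotent in the latter factors, hence semisimple in the former. So the splitting is real, a contradiction.

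For $\so_5$, a $6$-dimensional subalgebra is a Borel subalgebra, the derived algebra of a maximal parabolic subalgebra, or $\so_4$. So $\fq=\so_4$, and the ambient space is an affine quadric. The hypersurface orbits are $\mathsf C1$.

For $\fsl_3$, a $4$-dimensional subalgebra is $\gl_2$ or has codimension one in a Borel subalgebra. So up to duality the ambient space is $\P^2\times\P^{2*}$ or $\P^2\times\P^2$. For $\su(3)$ and $\su(2,1)$, the level sets of the invariant give $\mathsf C3$ and $\mathsf C2$. For $\fsl_3(\R)$, the first space gives $\mathsf C4$. On the second space its orbits are open unless three of $Z,W,\bar Z,\bar W$ are collinear. This happens in real codimension $2$, so there is no hypersurface orbit.

\smallskip
This proves Theorem~\ref{T:small}.

\subsection{Conclusion}

Theorems~\ref{T:large} and~\ref{T:small} show that every multiply-transitive $M$ is listed. For the converse, a tube in (1) has four translations and at least four affine symmetries. A twisted tube has three translations, three lifted isometries of $K_\kappa$, and two symmetries from $S$. For $\kappa=0$ the last two are combined with dilations of $z$. Waves are covered by Theorem~\ref{T:waves}.

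The hypersurfaces of Table~\ref{T:O} admit the algebras in its last column, all of dimension at least $8$. For $\mathsf K1$--$\mathsf K6$, $\mathsf J1$ and $\mathsf J2$ these are lifts of transitive isometry algebras of the potentials. In particular, for $\mathsf K6$ we take the stabilizer of a line in $\mathfrak{sp}_4(\R)$, acting on symmetric $2\times2$ matrices. The hypersurfaces $\mathsf E1$--$\mathsf E3$ and $\mathsf C1$--$\mathsf C5$ were constructed as orbits of the algebras shown. This completes the proof of Theorem~\ref{T:main}.

\begin{thebibliography}{99}

\bibitem{AS} D.~Alekseevsky, A.~Spiro, \emph{Invariant CR structures on compact homogeneous manifolds}, Hokkaido Math. J. 32 (2003), 209--276.

\bibitem{At} A.~Atanov, \emph{Orbits of decomposable $7$-dimensional Lie algebras with $\fsl(2)$ subalgebra}, Ufa Math. J. 14 (2022), 1--19.

\bibitem{Ca} \'E.~Cartan, \emph{Sur la g\'eom\'etrie pseudo-conforme des hypersurfaces de l'espace de deux variables complexes}, Ann. Mat. Pura Appl. 11 (1932), 17--90.

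\bibitem{DG} J.~Dorfmeister, Z.-D.~Guan, \emph{Pseudo-K\"ahlerian homogeneous spaces admitting a reductive transitive group of automorphisms}, Math. Z. 209 (1992), 89--100.

\bibitem{DKR} B.~Doubrov, B.~Komrakov, M.~Rabinovich, \emph{Homogeneous surfaces in the three-dimensional affine geometry}, in: Geometry and Topology of Submanifolds VIII, World Scientific, 1996, 168--178.

\bibitem{DMeT} B.~Doubrov, A.~Medvedev, D.~The, \emph{Homogeneous Levi non-degenerate hypersurfaces in $\C^3$}, arXiv:1711.02389.

\bibitem{DMT} B.~Doubrov, J.~Merker, D.~The, \emph{Classification of simply-transitive Levi non-degenerate hypersurfaces in $\C^3$}, arXiv:2010.06334.

\bibitem{EE} M.~Eastwood, V.~Ezhov, \emph{Homogeneous hypersurfaces with isotropy in affine four-space}, Proc. Steklov Inst. Math. 235 (2001), 49--63.

\bibitem{EEI} M.~Eastwood, V.~Ezhov, A.~Isaev, \emph{Towards a classification of homogeneous tube domains in $\C^4$}, J. Differential Geom. 68 (2004), 553--569.

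\bibitem{FK} G.~Fels, W.~Kaup, \emph{Classification of Levi degenerate homogeneous CR-manifolds in dimension $5$}, Acta Math. 201 (2008), 1--82.

\bibitem{KL} I.~Kossovskiy, A.~Loboda, \emph{Classification of homogeneous strictly pseudoconvex hypersurfaces in $\C^3$}, arXiv:1906.11345.

\bibitem{Kr} B.~Kruglikov, \emph{Submaximally symmetric CR-structures}, arXiv:1509.06405.

\bibitem{L1} A.~Loboda, \emph{Holomorphically homogeneous real hypersurfaces in $\C^3$}, Tr. Mosk. Mat. Obs. 81 (2020), 205--280.

\bibitem{L2} A.~Loboda, \emph{On the problem of describing holomorphically homogeneous real hypersurfaces of four-dimensional complex spaces}, Tr. Mat. Inst. Steklova 311 (2020), 194--212.

\bibitem{L3} A.~Loboda, \emph{On $7$-dimensional Lie algebras admitting Levi-nondegenerate orbits in $\C^4$}, Tr. Mosk. Mat. Obs. 84 (2023), 205--230.

\bibitem{LAK} A.~Loboda, R.~Akopyan, V.~Krutskikh, \emph{On the orbits of nilpotent $7$-dimensional Lie algebras in $4$-dimensional complex space}, J. Sib. Fed. Univ. Math. Phys. 13 (2020), 360--372.

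\bibitem{MN} A.~Morimoto, T.~Nagano, \emph{On pseudo-conformal transformations of hypersurfaces}, J. Math. Soc. Japan 15 (1963), 289--300.

\bibitem{Ol} P.~Olver, \emph{Equivalence, Invariants, and Symmetry}, Cambridge University Press, 1995.

\bibitem{OW} H.~Ozeki, M.~Wakimoto, \emph{On polarizations of certain homogeneous spaces}, Hiroshima Math. J. 2 (1972), 445--482.

\end{thebibliography}

\end{document}
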